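\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
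\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\ol}{\overline}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tiny\tt arXiv:#1}}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Min}{Min}

\title{The ring of measures on partial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the ring that carries the universal Harman--Snowden measure on the class of finite posets. It is finitely generated and reduced; both properties were open. This extends Snowden's classification of measures from fields to all commutative rings, and gives a short new proof of it. We also compute the corresponding ring for the automorphism group of the generic poset, which classifies the measures for this group in positive characteristic. Finally, we show that for posets with two or more colors the space of measures is infinite dimensional and non-reduced.
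\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harman and Snowden \cite{repst} construct tensor categories from measures on a Fra\"iss\'e class $\fF$. All measures on $\fF$ are specializations of a universal one, valued in a ring $\Theta(\fF)$, and so the full classification problem is to compute this ring. For the class $\fP$ of finite posets, Snowden \cite{posets} recently found the measures valued in a field. In this paper we compute $\Theta(\fP)$ itself.

\subsection{Background}

Let $k$ be a commutative ring. A $k$-valued \defn{measure} $\nu$ on $\fF$ attaches an element $\nu(\alpha) \in k$ to every embedding $\alpha$ in $\fF$, subject to the following conditions.
\begin{enumerate}
\item Isomorphisms have value~1.
\item $\nu$ is multiplicative under composition.
\item For embeddings $P \to Q$ and $P \to P'$, we have $\nu(P \to Q)=\sum \nu(P' \to Q')$, summed over the isomorphism classes of amalgamations $Q'$ of $Q$ and $P'$ over $P$.
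\end{enumerate}
In an amalgamation, the images of $Q$ and $P'$ cover $Q'$, and they may overlap outside of $P$. Measures valued in $k$ are the same as ring homomorphisms $\Theta(\fF) \to k$. For $x \in P$, write $P^x=P \setminus \{x\}$ and $\nu(P,x)=\nu(P^x \to P)$.

Let $J_{p,q}$ be the poset obtained by placing a point $\ast$ above a $p$-element antichain and below a $q$-element antichain. The \defn{parameters} of a measure $\nu$ on $\fP$ are the values $\nu_{p,q}=\nu(J_{p,q},\ast)$, and its \defn{matrix} is $N=(\nu_{p,q})_{0 \le p,q \le 2}$. The main theorem of \cite{posets} says that a measure valued in a field is determined by its matrix, and it lists the matrices that occur. They form a plane $\AA(s,t)$, eight lines $\BB_i(t)$ and $\BB_i(t)^{\top}$, and 15 points $\CC_i$ and $\CC_i^{\top}$.

That theorem gives no information on the nilradical of $\Theta(\fP)$. Reducedness is left open in \cite[\S 1.2]{posets}, and Burnham-Schmidt and Nekrasov point out that even finite generation is open \cite[\S 1.5]{BN}. Their work shows that much can be missed by fields. For $K_n$-free graphs with $n \ge 4$, the field-valued measures form a single line, and yet $\Theta \otimes \bQ$ is not a finitely generated $\bQ$-algebra \cite[Theorem~1.5]{BN}.

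\subsection{Main results}

Define
\begin{displaymath}
R = \frac{\bZ[s,t,u,v]}{\big(u(u-s),\ v(v-s),\ u(v-t),\ v(u-t)\big)}, \qquad
\MM(s,t,u,v) = \begin{pmatrix} t & v & v \\ u & s & s \\ u & s & s \end{pmatrix}.
\end{displaymath}

\begin{maintheorem} \label{mainthm}
A measure on $\fP$ valued in any commutative ring is determined by its matrix. There is a ring isomorphism
\begin{displaymath}
\Theta(\fP) \cong R \times \bZ[t]^5 \times \bZ^{15}.
\end{displaymath}
The matrix of the universal measure is $\MM(s,t,u,v)$ on the first factor. On the other factors it runs through the matrices of Table~\ref{t:matrix} and their transposes.
\end{maintheorem}

\begin{maincorollary} \label{maincor}
The ring $\Theta(\fP)$ is generated by nine elements and is free as a $\bZ$-module. The ring $\Theta(\fP) \otimes k$ is reduced for every reduced ring $k$. In particular, the scheme of measures is reduced over $\bZ$ and over every field.
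\end{maincorollary}

The spectrum of $R$ is the union of the plane and three of the lines, so Snowden's theorem is recovered by taking points in a field. Over a general ring there are more measures. For instance, $\MM(0,0,u,0)$ is the matrix of a measure valued in $\bQ[u]/(u^2)$, and it lies in none of the families of \cite{posets}.

Let $\Omega$ be the generic poset, that is, the Fra\"iss\'e limit of $\fP$, and let $G$ be its automorphism group. Measures for $G$ are governed by a second ring $\Theta(G)$. They were classified over fields of characteristic~0 in \cite[\S 9]{posets}. We remove this restriction.

\begin{maintheorem} \label{groupthm}
The ring $\Theta(G)$ is the subring of $\Theta(\fP) \otimes \bQ$ consisting of the elements that take an integer value at every $\bZ$-valued measure on $\fP$. If $k$ is a field of characteristic $p>0$, then the $k$-valued measures for $G$ correspond bijectively to the $\bZ_p$-valued measures on $\fP$. These are given by the plane, the eight lines, and the 15 points, with $s,t \in \bZ_p$.
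\end{maintheorem}

Corollary~\ref{cor:group} describes $\Theta(G)$ explicitly in terms of integer-valued polynomials.

\subsection{Other results}

We mention two further results.

\textit{(a) Defining equations.} We give a short list of quadratic equations defining $\Theta(\fP)$ (Proposition~\ref{prop:eqs}). It follows that, once the parameters are required to stabilize, the relations from posets with at most seven elements generate all relations (Corollary~\ref{cor:seven}). The bound seven was suggested by computer experiments in \cite[\S 1.4]{posets}, but was not proved there at the level of ideals.

\textit{(b) Colored posets.} Total orders with $n$ colors have finitely many measures for each $n$ \cite{colored}, so one might expect Corollary~\ref{maincor} to have an analog for $n$-colored posets. It does not. For every $n \ge 2$, the scheme of measures is infinite dimensional and non-reduced over every field (Theorem~\ref{thm:color}). We do not classify the measures in this case.

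\subsection{Method and relation to earlier work}

We view a measure as an integral on $\Omega$ that satisfies Fubini's theorem. Since points and intervals give a basis for the functions on $\Omega$, all of the quadratic axioms reduce to one identity, \eqref{eq:fubini}, involving four antichains. The main step is to deduce from it that $\nu_{p,q+1}=\nu_{p,q}$ for $q \ge 2$. Snowden showed that the difference is nilpotent \cite[Proposition~5.3]{posets}. We show that its annihilator contains~1. After that, \eqref{eq:fubini} has only finitely many distinct instances. They are both necessary and sufficient, so no separate construction of the measures is needed.

The parameters, and the fact that they freely describe the solutions of the linear axioms, are due to Snowden \cite[Theorem~4.1]{posets}. We reprove this fact, and we do not use his classification. Integration against a measure comes from \cite{repst}. Our basis of intervals is analogous to the conic basis for graphs in \cite{BN}, and \cite[Theorem~1.8]{BN} is the counterpart of Theorem~\ref{groupthm} for the Henson graphs.

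\subsection{AI usage}

The arguments and the text of this paper were produced by an AI system. No step relies on a computer calculation.

\subsection{Notation}

All rings are commutative and all antichains are finite. We often write $x$ for $\{x\}$.
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[$G(P)$] The pointwise stabilizer of a finite set $P \subset \Omega$
\item[$A<B$] Each element of $A$ is less than each element of $B$
\item[$y \parallel B$] $y$ is distinct from and incomparable to each element of $B$
\item[$\dn A$, $\up A$] The points of $\Omega$ that are $\le$ (resp.\ $\ge$) some element of $A$
\item[$\Max$, $\Min$] The sets of maximal and minimal elements
\item[$I(A,B)$] The interval $\{z \in \Omega \mid A<z<B\}$
\item[$\ol{p}$] The number $\min(p,2)$
\end{description}

\section{Integration on the generic poset} \label{s:int}

In \S \ref{s:int}, we translate the measure axioms into a single family of integral identities. Fix a ring $k$.

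\subsection{Integrals}

A function on $\Omega^n$, or a subset of $\Omega^n$, is \defn{definable over} a finite set $P \subset \Omega$ if it is $G(P)$-invariant. It is \defn{definable} if this holds for some $P$. By homogeneity, the sets definable over $P$ are the Boolean combinations of equalities and inequalities among the coordinates and the elements of $P$. Let $\cC(\Omega^n)$ be the algebra of $k$-valued definable functions. We will freely use the extension property of $\Omega$: any finite poset containing $P$ embeds into $\Omega$ over $P$.

\begin{definition}
An \defn{integral} $\nu$ is a $G$-invariant linear map $\cC(\Omega) \to k$, written $\phi \mapsto \int \phi(x)\,dx$, that sends the indicator function of a point to~1. For a definable set $Z \subset \Omega$, we call $\nu(Z)=\int \bone_Z(x)\,dx$ the \defn{volume} of $Z$.
\end{definition}

Given an integral, and a finite set $P \subset \Omega$ with a point $x \in P$, let $\nu(P,x)$ be the volume of the orbit $G(P^x)x$. This depends only on the isomorphism class of $(P,x)$. For $x,y \notin P$, the $G(P \cup y)$-orbits in $G(P)x$ correspond to the amalgamations of $P \cup x$ and $P \cup y$ over $P$. Thus the values $\nu(P,x)$ satisfy axiom~(c) for pairs of one-point extensions, where an isomorphism is given the value~1.

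Conversely, suppose we have isomorphism invariant values $\nu(P,x)$ satisfying these linear equations. We integrate a function definable over $P$ by summing over the $G(P)$-orbits. The linear equations say that the result is unchanged when a point is added to $P$, so we obtain an integral. Integrals are therefore the same as the normalized weak measures of \cite[\S 2.4]{posets}.

By \cite[Proposition~2.7]{arboreal}, in the form given in \cite[Proposition~2.3]{posets}, such a system of values comes from a measure if and only if
\begin{equation} \label{eq:quad}
\nu(Q,x)\,\nu(Q^x,y) = \nu(Q,y)\,\nu(Q^y,x)
\end{equation}
for all finite posets $Q$ and distinct $x,y \in Q$. The measure is then unique. We identify measures with the integrals satisfying \eqref{eq:quad}.

\subsection{Intervals}

For finite $A,B \subset \Omega$, the interval $I(A,B)$ is non-empty if and only if $A<B$. We have
\begin{displaymath}
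I(A,B)=I(\Max A, \Min B), \qquad I(A,B) \cap I(A',B')=I(A \cup A', B \cup B').
\end{displaymath}

\begin{proposition} \label{prop:basis}
The indicator functions of the points of $\Omega$, and of the intervals $I(A,B)$ with $A<B$ antichains, form a $k$-basis of $\cC(\Omega)$.
\end{proposition}

\begin{proof}
Fix a finite set $P$. The points of $P$ and the intervals with $A,B \subset P$ span a unital subalgebra. It contains the indicator functions of $z=p$, $z<p$, and $z>p$ for each $p \in P$. It therefore contains every function definable over $P$.

Now consider a linear relation, and let $P$ contain all the points and antichains in it. Suppose some interval has a non-zero coefficient. Among such intervals, choose $I(A,B)$ with $(\dn A, \up B)$ minimal under inclusion. Choose $z \in \Omega \setminus P$ that lies above exactly the elements $P \cap \dn A$ of $P$, and below exactly the elements $P \cap \up B$. For $A',B' \subset P$, we have $z \in I(A',B')$ if and only if $\dn A' \subset \dn A$ and $\up B' \subset \up B$. Evaluating the relation at $z$ thus shows that the coefficient of $I(A,B)$ is zero, a contradiction. Hence only points occur, and the relation is trivial.
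\end{proof}

If $A<B$ are antichains of sizes $p$ and $q$, then $I(A,B)$ is a single $G(A \cup B)$-orbit, with volume $\nu_{p,q}=\nu(J_{p,q},\ast)$. The group $G$ permutes our basis. The points form one orbit, and there is one orbit of intervals for each $(p,q)$. We obtain the following form of \cite[Theorem~4.1]{posets}.

\begin{corollary} \label{cor:param}
Every array $(\nu_{p,q})_{p,q \in \bN}$ in $k$ is the array of parameters of a unique integral. The ring $\Theta(\fP)$ is generated by the parameters of the universal measure.
\end{corollary}

\subsection{Fubini's theorem}

\begin{definition}
A \defn{frame} is a quadruple $(A,B,C,D)$ of antichains in $\Omega$ such that
\begin{displaymath}
A<B, \qquad C<D, \qquad A \subset \dn C, \qquad D \subset \up B.
\end{displaymath}
The antichains may be empty and may overlap. We write $a,b,c,d$ for their sizes.
\end{definition}

\begin{proposition} \label{prop:fubini}
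An integral $\nu$ is a measure if and only if every frame satisfies
\begin{equation} \label{eq:fubini}
\int_{I(A,B)} \nu_{\vert \Max(C \cup x) \vert,\, d}\ dx = \int_{I(C,D)} \nu_{a,\, \vert \Min(B \cup y) \vert}\ dy.
\end{equation}
Moreover, \eqref{eq:fubini} for a given frame is a sum of equations \eqref{eq:quad} with $\vert Q \vert = \vert A \cup B \cup C \cup D \vert+2$.
\end{proposition}

\begin{proof}
Integrating one variable of a function $F \in \cC(\Omega^2)$ gives a definable function of the other, by invariance. Call $F$ \defn{good} if its two iterated integrals agree. Products $\phi(x)\psi(y)$ are good, and so are functions supported on the diagonal.

Consider the indicator function of the $G(P)$-orbit of a pair $(x,y)$. If $x=y$, or if one of the two points lies in $P$, it is good by the previous paragraph. Otherwise its iterated integrals are the two sides of \eqref{eq:quad} for $Q=P \cup \{x,y\}$. So $\nu$ is a measure if and only if every $F$ is good.

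The module $\cC(\Omega^2)$ is spanned by the functions $\phi(x)\psi(y)h(x,y)$, where $\phi$ and $\psi$ are basis elements and $h$ is one of $1$, $\bone_{x=y}$, $\bone_{x<y}$, $\bone_{y<x}$. Such a function is good for the first two choices of $h$. If $\phi$ or $\psi$ is supported at a point then the function is a product, and is again good. Since goodness is preserved by exchanging $x$ and $y$, it remains to consider the indicator functions of the sets
\begin{displaymath}
Z = \{ (x,y) \in I(A,B) \times I(C,D) \mid x<y \}.
\end{displaymath}
Replacing $C$ by $\Max(A \cup C)$ and $B$ by $\Min(B \cup D)$ does not change $Z$. If $Z$ is non-empty, the result is a frame.

For a frame, every $x \in I(A,B)$ satisfies $x<D$, so the fiber of $Z$ over $x$ is the non-empty interval $I(C \cup x, D)$. Likewise, the fiber over $y \in I(C,D)$ is the non-empty interval $I(A, B \cup y)$. The iterated integrals of $\bone_Z$ are thus the two sides of \eqref{eq:fubini}. For the last statement, decompose $Z$ into orbits under $G(A \cup B \cup C \cup D)$.
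\end{proof}

Reversing the order on all posets takes measures to measures and transposes the parameters. It sends a frame $(A,B,C,D)$ to $(D,C,B,A)$, and exchanges the two sides of \eqref{eq:fubini}. We call this symmetry \defn{transposition}.

\section{Stabilization of the parameters} \label{s:stab}

In \S \ref{s:stab}, we show that nine parameters suffice over any ring.

\subsection{The main theorem}

An integral is \defn{stable} if $\nu_{p,q}=\nu_{\ol{p},\ol{q}}$ for all $p,q \in \bN$.

\begin{theorem} \label{thm:stab}
Every measure on $\fP$, valued in any ring, is stable.
\end{theorem}

Applying this to the universal measure and using Corollary~\ref{cor:param}, we find:

\begin{corollary} \label{cor:fg}
The ring $\Theta(\fP)$ is generated by the nine entries of the universal matrix.
\end{corollary}

\subsection{Some identities}

Fix a measure $\nu$ for the rest of \S \ref{s:stab}.

\begin{lemma} \label{lem:stab-1}
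For all $a,b \in \bN$, we have
\begin{align}
\nu_{a,b}(\nu_{1,b}-\nu_{a,1}) &= 0, \label{eq:id1} \\
\nu_{a,b}\nu_{a,2} + (\nu_{a,1}-\nu_{a,2})(\nu_{a,1}+1+\nu_{1,b}) &= \nu_{a,1}\nu_{1,b}. \label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
Choose $A<z<B$, where $A$ and $B$ are antichains of sizes $a$ and $b$. For the frame $(A,B,A,B)$, both integrands in \eqref{eq:fubini} are constant, and we get \eqref{eq:id1}. For the frame $(A,\{z\},A,B)$, the left side is $\nu_{a,1}\nu_{1,b}$. The integrand on the right is $\nu_{a,1}$ on $I(A,z) \sqcup \{z\} \sqcup I(z,B)$, and is $\nu_{a,2}$ on the rest of $I(A,B)$. This gives \eqref{eq:id2}.
\end{proof}

The left side of \eqref{eq:fubini} depends on $D$ only through its size. The next lemma exploits this by moving $D$.

\begin{lemma} \label{lem:stab-2}
Let $a \ge 0$ and $n \ge 2$. Suppose that $\nu_{a,2}=\cdots=\nu_{a,n}$, and put $\delta=\nu_{a,n+1}-\nu_{a,n}$. Then $\delta$ annihilates each of the elements
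\begin{displaymath}
1+\nu_{1,1}, \qquad 1+\nu_{1,2}+\nu_{a,1}-\nu_{a,2}, \qquad \delta.
\end{displaymath}
\end{lemma}

\begin{proof}
Write $f(i)=\nu_{a,i}$, and fix antichains $A<B$ of sizes $a$ and $n$. The number $\vert \Min(B \cup y) \vert$ is~1 if $y<B$, is $n+1$ if $y \parallel B$, and lies between 2 and $n$ otherwise. For an antichain $D \subset \up B$ of size $d$, let $W(D)$ be the volume of $\{y \in I(A,D) \mid y \parallel B\}$. Equation \eqref{eq:fubini} for the frame $(A,B,A,D)$ reads
\begin{displaymath}
f(n)\nu_{1,d} = f(2)f(d) + (f(1)-f(2))f(n) + \delta \cdot W(D).
\end{displaymath}
Thus $\delta \cdot W(D)$ depends only on $d$. If $D$ is a non-empty subset of $B$ then $W(D)=0$. As $n \ge 2$, we conclude that $\delta \cdot W(D)=0$ whenever $d$ is 1 or~2.

Pick distinct $\beta,\beta' \in B$. Choose an antichain $\{z_1,z_2,z_3\}$ disjoint from $B$ such that the elements of $B$ below $z_1$, $z_2$, $z_3$ form the sets $\{\beta\}$, $\{\beta\}$, $\{\beta,\beta'\}$ respectively. We compute $W(D)$ for $D=\{z_1\}$, $\{z_1,z_3\}$, and $\{z_1,z_2\}$.

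By inclusion--exclusion, the points of $I(A,D)$ that are not strictly below any element of $B$ have total volume
\begin{displaymath}
\sum_{S \subset B} (-1)^{\vert S \vert} f(\vert \Min(D \cup S) \vert).
\end{displaymath}
To obtain $W(D)$ we must remove $I(A,D) \cap \up B$. In all three cases this set is $\{\beta\} \sqcup I(\beta,D)$, of volume $1+\nu_{1,d}$. Also, $\Min(D \cup S)=S$ when $\beta \in S$. Pairing $S$ with $S \cup \beta$ gives
\begin{displaymath}
W(D) = -1-\nu_{1,d} + \sum_{S \subset B \setminus \beta} (-1)^{\vert S \vert} \Big( f(\vert \Min(D \cup S) \vert) - f(\vert S \vert+1) \Big).
\end{displaymath}

\textit{Case 1: $D=\{z_1\}$.} Here $\vert \Min(D \cup S) \vert=\vert S \vert+1$, so all terms of the sum vanish. Thus $W(D)=-1-\nu_{1,1}$.

\textit{Case 2: $D=\{z_1,z_3\}$.} If $\beta' \in S$ then $\vert \Min(D \cup S) \vert=\vert S \vert+1$, and the term vanishes. Otherwise $\vert \Min(D \cup S) \vert=\vert S \vert+2 \le n$, and by hypothesis the term vanishes unless $S=\emptyset$. Thus $W(D)=-1-\nu_{1,2}+f(2)-f(1)$.

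\textit{Case 3: $D=\{z_1,z_2\}$.} Here $\vert \Min(D \cup S) \vert=\vert S \vert+2$, and only $S=\emptyset$ and $S=B \setminus \beta$ contribute. Thus $W(D)=-1-\nu_{1,2}+f(2)-f(1)+(-1)^{n-1}\delta$.

Since $\delta$ annihilates these three values, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:stab}}

By transposition, it is enough to prove that $\delta=\nu_{a,n+1}-\nu_{a,n}$ vanishes for all $a \ge 0$ and $n \ge 2$. We treat $a=1$ first, and then general $a$. In both cases we induct on $n$, so that Lemma~\ref{lem:stab-2} applies.

Let $\fa$ be the annihilator of $\delta$, and put $w=\nu_{1,2}$. By \eqref{eq:id1} we have $w(w-\nu_{1,1})=0$. Since $1+\nu_{1,1} \in \fa$, it follows that $w^2+w \in \fa$. In view of the identity
\begin{displaymath}
1=(2w+1)^2-4(w^2+w),
\end{displaymath}
it suffices to show that $2w+1 \in \fa$.

Suppose $a=1$. Then $\nu_{1,n+1}=w+\delta$, and \eqref{eq:id1} gives $(w+\delta)(w+\delta-\nu_{1,1})=0$. Subtracting $w(w-\nu_{1,1})=0$ shows that $2w+\delta-\nu_{1,1} \in \fa$. Both $\delta$ and $1+\nu_{1,1}$ belong to $\fa$, so $2w+1 \in \fa$.

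Now let $a$ be arbitrary. We know that $\nu_{1,n}=\nu_{1,n+1}=w$. Subtracting the cases $b=n$ and $b=n+1$ of \eqref{eq:id1} gives $w-\nu_{a,1} \in \fa$. Doing the same with \eqref{eq:id2} gives $\nu_{a,2} \in \fa$. Lemma~\ref{lem:stab-2} gives $1+w+\nu_{a,1}-\nu_{a,2} \in \fa$. The sum of these three elements is $2w+1$. \qed

\section{The ring of measures} \label{s:ring}

In \S \ref{s:ring}, we determine which stable integrals are measures, and we prove Theorem~\ref{mainthm} and Corollary~\ref{maincor}.

\subsection{The equations}

Let $\nu$ be a stable integral valued in a ring $k$, and put
\begin{displaymath}
\epsilon_a = \nu_{a,2}-\nu_{a,1}, \qquad \eta_d = \nu_{2,d}-\nu_{1,d}.
\end{displaymath}

\begin{proposition} \label{prop:eqs}
The integral $\nu$ is a measure if and only if the following equations hold for all $a,d \in \{0,1,2\}$:
\begin{gather}
(1+\nu_{1,1})\epsilon_a = 0, \qquad (1+\nu_{1,1})\eta_d = 0, \tag{E1} \\
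(\epsilon_a-\eta_d)\nu_{2,2} = 0, \tag{E2} \\
(\epsilon_a-\eta_d)\nu_{1,2} = \eta_d(1-\epsilon_a), \qquad (\eta_d-\epsilon_a)\nu_{2,1} = \epsilon_a(1-\eta_d), \tag{E3} \\
\epsilon_0^2 = \epsilon_0, \qquad \eta_0^2 = \eta_0, \tag{E4} \\
\nu_{0,2}(\nu_{1,d}-\nu_{0,d}+\epsilon_0) = 0, \qquad \nu_{2,0}(\nu_{a,1}-\nu_{a,0}+\eta_0) = 0, \tag{E5} \\
\nu_{0,0}(\nu_{1,0}-\nu_{0,1}) = 0. \tag{E6}
\end{gather}
\end{proposition}

\begin{proof}
Let $(A,B,C,D)$ be a frame. By stability, the left side of \eqref{eq:fubini} is $\nu_{a,b}\nu_{2,d}-\eta_d \ell$, where $\ell$ is the volume of the set of $x \in I(A,B)$ such that $C \cup x$ has a greatest element. This happens in two mutually exclusive ways: either $C<x$, or $C=\{\gamma\}$ and $x \le \gamma$. Note that if $C=\{\gamma\}$ then either $A<\gamma$ or $A=C$. The right side has the transposed description.

\textit{Case 1: $C<B$ fails.} We show that \eqref{eq:fubini} holds automatically. Here $b,c \ge 1$ and $A \ne C$, and no $x \in I(A,B)$ satisfies $C<x$. Thus $\ell=0$ if $c \ge 2$. If $C=\{\gamma\}$ then $\gamma \notin I(A,B)$, so $\ell$ is the volume of the non-empty interval $I(A,B \cup \gamma)$.

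Suppose that $B=\{\beta\}$ and $C=\{\gamma\}$ with $\beta \le \gamma$. Then $\ell=\nu_{a,1}$, and the left side is $\nu_{a,1}\nu_{1,d}$. By transposition, so is the right side. In every other situation with $C=\{\gamma\}$, the set $B \cup \gamma$ has no least element, so $\ell=\nu_{a,2}$. Whether $c=1$ or $c \ge 2$, the left side is then
\begin{displaymath}
\nu_{a,b}\nu_{2,d}+\nu_{a,2}\nu_{c,d}-\nu_{a,2}\nu_{2,d}.
\end{displaymath}
By transposition, so is the right side.

\textit{Case 2: $C<B$.} Let $\sigma$ be~1 if $c=1$ and $A \ne C$, and~0 otherwise. Let $\tau$ be~1 if $b=1$ and $D \ne B$, and~0 otherwise. Then $\ell=\nu_{c,b}+\sigma(1+\nu_{a,1})$, and \eqref{eq:fubini} becomes
\begin{equation} \label{eq:master}
\nu_{a,b}\nu_{2,d}-\nu_{a,2}\nu_{c,d}+(\epsilon_a-\eta_d)\nu_{c,b}-\sigma\eta_d(1+\nu_{a,1})+\tau\epsilon_a(1+\nu_{1,d})=0.
\end{equation}
By stability, we may replace $a,b,c,d$ by $\ol{a},\ol{b},\ol{c},\ol{d}$. The possibilities for $(a,c,\sigma)$ are then
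\begin{displaymath}
(0,0,0), \qquad (1,1,0), \qquad (a,2,0), \qquad (a,1,1), \qquad \text{with } a \in \{0,1,2\}.
\end{displaymath}
The first three are realized with $A \subset C$, and the last with $A<C$. The possibilities for $(d,b,\tau)$ are the same. The two triples can be chosen independently, by placing $A \cup C$ below $B \cup D$.

The instances of \eqref{eq:master} with $(a,c,\sigma)=(1,1,0)$ and $(1,1,1)$ differ by $(1+\nu_{1,1})\eta_d$, and similarly for $(d,b,\tau)$. Our system is therefore equivalent to (E1) together with the instances in which neither triple is $(1,1,0)$. Write $E_{c,b}$ for the left side of such an instance, with the understanding that $a=0$ if $c=0$, and $d=0$ if $b=0$. Expanding gives
\begin{align*}
E_{2,2} &= (\epsilon_a-\eta_d)\nu_{2,2}, &
E_{1,1} &= (\epsilon_a-\eta_d)(1+\nu_{1,1}), \\
E_{1,2} &= (\epsilon_a-\eta_d)\nu_{1,2}-\eta_d(1-\epsilon_a), &
E_{2,1} &= (\epsilon_a-\eta_d)\nu_{2,1}+\epsilon_a(1-\eta_d), \\
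E_{0,2} &= \nu_{0,2}(\nu_{1,d}-\nu_{0,d}+\epsilon_0), &
E_{2,0} &= -\nu_{2,0}(\nu_{a,1}-\nu_{a,0}+\eta_0), \\
E_{0,1} &= E_{0,2}+\epsilon_0(1-\epsilon_0), &
E_{1,0} &= E_{2,0}-\eta_0(1-\eta_0), \\
E_{0,0} &= \nu_{0,0}(\nu_{1,0}-\nu_{0,1}).
\end{align*}
The equation $E_{1,1}=0$ follows from (E1), and the remaining ones are equivalent to (E2)--(E6). The result now follows from Proposition~\ref{prop:fubini}.
\end{proof}

\begin{corollary} \label{cor:seven}
A stable integral, valued in any ring, is a measure if it satisfies \eqref{eq:quad} for all posets $Q$ with at most seven elements.
\end{corollary}

\begin{proof}
The frames exhibited in Case~2 have at most five points, except for the one giving $E_{1,1}$ with $a=d=2$. That equation is redundant. Now use the last statement of Proposition~\ref{prop:fubini}.
\end{proof}

\subsection{Solutions over connected rings}

A ring is \defn{connected} if it is non-zero and its only idempotents are 0 and~1. Consider the matrices
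\begin{equation} \label{eq:shape}
\begin{pmatrix}
t & v & v+\epsilon_0 \\
u & -1 & \epsilon_1-1 \\
u+\eta_0 & \eta_1-1 & \epsilon_1+\eta_1-1
\end{pmatrix}
\end{equation}
specified in Table~\ref{t:matrix}. The first row of the table is closed under transposition, while the other three rows have new transposes. In total we get five one-parameter families and 15 single matrices.

\begin{table}[ht]
\caption{Matrices of the form \eqref{eq:shape}, with the names used in \cite{posets}. In $\BB_i(t)$ the entry $t$ is arbitrary. In $\CC_i$ it is $u+v+1$.}
\label{t:matrix}
\centering
\begin{tabular}{cc|cccc}
\toprule
& & \multicolumn{4}{c}{$(u,v)$} \\
$(\epsilon_0,\epsilon_1)$ & $(\eta_0,\eta_1)$ & $(0,0)$ & $(0,-1)$ & $(-1,0)$ & $(-1,-1)$ \\
\midrule
$(1,1)$ & $(1,1)$ & $\CC_8$ & $\CC_7$ & $\CC_7^{\top}$ & $\BB_5(t)$ \\
$(1,1)$ & $(0,0)$ & $\CC_6$ & $\CC_1$ & $\CC_5$ & $\CC_2$ \\
$(0,1)$ & $(0,0)$ & $\BB_3(t)$ & none & $\CC_3$ & none \\
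$(1,1)$ & $(1,0)$ & none & none & $\CC_4$ & $\BB_4(t)$ \\
\bottomrule
\end{tabular}
\end{table}

\begin{proposition} \label{prop:soln}
Over a connected ring, the solutions of {\rm (E1)--(E6)} are exactly:
\begin{enumerate}
\item the matrices $\MM(s,t,u,v)$, where $s,t,u,v$ satisfy the relations of $R$;
\item the five families and 15 matrices just described.
\end{enumerate}
These 21 sets of matrices are pairwise disjoint.
\end{proposition}

\begin{proof}
We first show that in any solution the six elements $\epsilon_a$ and $\eta_d$ are idempotent. For $\epsilon_0$, this is (E4). Take $a=1$ in the first equation of (E3). Substituting $\nu_{1,2}=\nu_{1,1}+\epsilon_1$ and using (E1), we get $(\epsilon_1-\eta_d)(\epsilon_1-1)=\eta_d(1-\epsilon_1)$, that is, $\epsilon_1^2=\epsilon_1$. Next take $a=2$, and add (E2) to the second equation of (E3). We get $(\epsilon_2-\eta_d)\epsilon_2=\epsilon_2(1-\eta_d)$, that is, $\epsilon_2^2=\epsilon_2$. The $\eta_d$ are handled by transposition.

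We may thus assume that all six elements lie in $\{0,1\}$, so that (E4) holds. Put $s=\nu_{1,1}$, $t=\nu_{0,0}$, $u=\nu_{1,0}$, and $v=\nu_{0,1}$.

\textit{Case 1: all six are~0.} This means that the matrix is $\MM(s,t,u,v)$. Equations (E1)--(E3) hold, (E5) consists of the four relations of $R$, and (E6) follows from these relations.

\textit{Case 2: at least one is~1.} Then (E1) says that $s=-1$. Consider (E2) and (E3) for a given pair $(a,d)$. They hold if $\epsilon_a=\eta_d$. If $(\epsilon_a,\eta_d)=(1,0)$, they say that $(\nu_{1,2},\nu_{2,1},\nu_{2,2})=(0,-1,0)$, or equivalently that $\epsilon_1=\epsilon_2=1$ and $\eta_1=\eta_2=0$. If $(\epsilon_a,\eta_d)=(0,1)$, they give the transposed condition. In particular, the patterns $(1,0)$ and $(0,1)$ cannot both occur. If neither occurs then all six elements are~1. So, up to transposition, (E2) and (E3) hold exactly when $\epsilon_2=\epsilon_1$, $\eta_2=\eta_1$, and $(\epsilon_0,\epsilon_1,\eta_0,\eta_1)$ labels a row of Table~\ref{t:matrix}. The matrix then has the form \eqref{eq:shape}.

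The first equation of (E5) with $d=1$ is $(v+\epsilon_0)(\epsilon_0-1-v)=0$, which simplifies to $v^2+v=0$. So $v \in \{0,-1\}$, and there are two possibilities.
\begin{itemize}
\item $v=-\epsilon_0$. Then $\nu_{0,2}=0$, and the equations with $d=0,2$ hold.
\item $v=\epsilon_0-1$. Then $\nu_{0,2}=\pm 1$, and the equations with $d=0,2$ say that $t=u+v+1$ and $\epsilon_0=\epsilon_1$.
\end{itemize}
The second equation of (E5) gives the transposed conditions on $u$. Finally, (E6) holds if $u=v$, and says that $t=0=u+v+1$ if $u \ne v$.

In summary, (E5) and (E6) say the following. We have $u,v \in \{0,-1\}$. If $\epsilon_0 \ne \epsilon_1$ then $v=-\epsilon_0$, and if $\eta_0 \ne \eta_1$ then $u=-\eta_0$. The entry $t$ is arbitrary if $u=v=-\epsilon_0=-\eta_0$, and is $u+v+1$ otherwise. This is exactly Table~\ref{t:matrix}.

The sets are disjoint, since they are distinguished by the values $\epsilon_a,\eta_d \in \{0,1\}$ and, in Case~2, the values $u,v \in \{0,-1\}$.
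\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Corollary~\ref{cor:param}, Theorem~\ref{thm:stab}, and Proposition~\ref{prop:eqs}, taking the matrix is a bijection from the measures valued in a ring $k$ to the solutions of (E1)--(E6) in $k$. Put $T=R \times \bZ[t]^5 \times \bZ^{15}$. The matrices in the theorem form a solution in $T$, and so define a homomorphism $\Theta(\fP) \to T$.

A homomorphism from $T$ to a connected ring factors through exactly one of the 21 factors. Proposition~\ref{prop:soln} thus says that
\begin{displaymath}
\operatorname{Hom}(T,k) \to \operatorname{Hom}(\Theta(\fP),k)
\end{displaymath}
is bijective for connected $k$. A finitely generated ring is noetherian, hence a finite product of connected rings, so the map is bijective for all finitely generated $k$. Both $T$ and $\Theta(\fP)$ are finitely generated (Corollary~\ref{cor:fg}). Yoneda's lemma now shows that $\Theta(\fP) \to T$ is an isomorphism.
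\end{proof}

\subsection{The structure of $R$} \label{ss:R}

Over an integral domain, the relations of $R$ are solved by separating cases according to whether $u$ and $v$ vanish. The solutions are
\begin{align*}
\AA(s,t) &= \MM(s,t,0,0), & \BB_1(z) &= \MM(z,z,z,z), \\
\BB_2(z) &= \MM(z,0,0,z), & \BB_2(z)^{\top} &= \MM(z,0,z,0).
\end{align*}
Together with Table~\ref{t:matrix}, this is the list of \cite{posets}, which therefore holds over every domain. For any ring $k$, restriction to these four families defines a homomorphism
\begin{displaymath}
\rho \colon R \otimes k \to k[s,t] \times k[z]^3.
\end{displaymath}

\begin{proposition} \label{prop:R}
The monomials $s^it^j$, $s^iu$, $s^iv$, $s^iuv$, with $i,j \ge 0$, form a $k$-basis of $R \otimes k$. The map $\rho$ is injective. Its image consists of the tuples $(F,f_1,f_2,f_3)$ such that
\begin{equation} \label{eq:glue}
\begin{gathered}
f_1(0)=f_2(0)=f_3(0)=F(0,0), \\
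f_1'(0)-f_2'(0)-f_3'(0)=\partial_t F(0,0)-\partial_s F(0,0).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
The relations give $u^2=su$, $v^2=sv$, $tu=tv=uv$, and $tuv=suv$, so the monomials span. The element $F(s,t)+uv\,g_1(s)+v\,g_2(s)+u\,g_3(s)$ maps to the tuple with first entry $F$ and
\begin{displaymath}
f_1=F(z,z)+z^2g_1+zg_2+zg_3, \qquad f_2=F(z,0)+zg_2, \qquad f_3=F(z,0)+zg_3.
\end{displaymath}
These formulas determine $g_2$, $g_3$, and then $g_1$. Hence the monomials are independent and $\rho$ is injective. The formulas can be solved for polynomials $g_i$ exactly when \eqref{eq:glue} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
The nine generators come from Corollary~\ref{cor:fg}. By Theorem~\ref{mainthm} and Proposition~\ref{prop:R}, the $\bZ$-module $\Theta(\fP)$ is free, and $\Theta(\fP) \otimes k$ embeds into a product of polynomial rings over $k$.
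\end{proof}

\section{The oligomorphic group} \label{s:group}

In \S \ref{s:group}, we prove Theorem~\ref{groupthm}. The key point is a divisibility property of $\bZ$-valued measures.

\subsection{Background}

A ring $S$ is \defn{binomial} if it is torsion-free and $\binom{x}{n} \in S$ for all $x \in S$ and $n \in \bN$. A measure for $G$ valued in $k$ is a homomorphism $\Theta(G) \to k$. We use the following known facts about $\Theta(G)$.
\begin{enumerate}[(i)]
\item It is generated by classes $[U:V]$, for open subgroups $V \subset U$ of $G$. These are multiplicative in towers, and equal the usual index when that is finite \cite[\S 3]{repst}. There is a homomorphism $\Theta(\fP) \to \Theta(G)$ taking the class $[P \to Q]$ of an inclusion of finite subsets of $\Omega$ to $[G(P):G(Q)]$ \cite[Theorem~6.9]{repst}.
\item It is a binomial ring \cite[Theorem~5.1]{repst}.
\item Every open subgroup of $G$ lies between the pointwise and setwise stabilizers of some finite set. For every finite $P$, all orbits of $G(P)$ on $\Omega \setminus P$ are infinite. See \cite[Proposition~9.2]{posets}, which rests on \cite[Lemma~7.7]{Jech}.
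\item The homomorphism in (i) becomes an isomorphism after tensoring with $\bQ$. This follows from (iii) and \cite[Proposition~2.10]{distal}, as explained in \cite[\S 9]{posets}.
\end{enumerate}
By (ii) and (iv), we may regard $\Theta(G)$ as a subring of $\Theta(\fP) \otimes \bQ$. We also need a standard property of binomial rings (compare \cite{Elliott} and \cite[\S 5]{repst}).

\begin{lemma} \label{lem:binom}
Let $S$ be a binomial ring and let $p$ be a prime.
\begin{enumerate}
\item A homomorphism from $S$ to a field of characteristic $p$ has image $\bF_p$, and lifts uniquely to a homomorphism $S \to \bZ_p$.
\item An element killed by all homomorphisms $S \to \bF_p$ belongs to $pS$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $x^p-x \equiv p! \binom{x}{p} \equiv 0$ modulo $pS$. Hence $S/pS$ is reduced, and its quotient by any prime ideal is $\bF_p$. This proves (b) and the first part of (a). Let $\fm$ be the kernel of a homomorphism $S \to \bF_p$. For $x \in \fm$ we have $x(1-x^{p-1}) \in pS$, so $\fm S_{\fm}=pS_{\fm}$. Since $S_{\fm}$ is torsion-free, $S_{\fm}/p^nS_{\fm}=\bZ/p^n\bZ$ for all $n$. This produces a lift. Any lift factors through $S_{\fm}$, and is thus determined modulo every $p^n$.
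\end{proof}

\subsection{Divisibility}

\begin{lemma} \label{lem:antichain}
Let $\nu$ be a $\bZ$-valued measure on $\fP$, and let $A_n$ be an antichain of size $n \ge 1$. Then $n!$ divides $\nu(\emptyset \to A_n)$.
\end{lemma}

\begin{proof}
We compute as in \cite[\S 8.3]{posets}. Put $t=\nu_{0,0}$ and $m_r=\nu(A_r \to A_{r+1})$, so that $\nu(\emptyset \to A_n)=t\,m_1 \cdots m_{n-1}$. For $r \ge 1$, the points strictly above some element of $A_r$ have total volume
\begin{displaymath}
\sum_{i=1}^r (-1)^{i-1} \binom{r}{i} \nu_{i,0} = \nu_{2,0}-r\eta_0.
\end{displaymath}
Removing from $\Omega$ this set, its transposed counterpart, and $A_r$, we find
\begin{displaymath}
m_r = t-\nu_{2,0}-\nu_{0,2}+r(\epsilon_0+\eta_0-1).
\end{displaymath}
The lemma is clear if $t=0$. Up to transposition, the remaining measures are as follows.
\begin{center}
\begin{tabular}{c|ccccc}
matrix & $\AA$, $\BB_3$ & $\BB_4$, $\BB_5$ & $\BB_1$ & $\CC_2$, $\CC_6$ & $\CC_8$ \\
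\midrule
$m_r$ & $t-r$ & $t+r$ & $-t-r$ & $0$ & $r-1$
\end{tabular}
\end{center}
In each case, $\nu(\emptyset \to A_n)$ is zero or, up to sign, a product of $n$ consecutive integers.
\end{proof}

\begin{proposition} \label{prop:div}
Let $\nu$ be a $\bZ$-valued measure on $\fP$, let $P \subset Q$ be finite posets, and let $\Gamma$ be a group of automorphisms of $Q$ that fix $P$ pointwise. Then $\vert \Gamma \vert$ divides $\nu(P \to Q)$.
\end{proposition}

\begin{proof}
We induct on $\vert Q \setminus P \vert$, the case $Q=P$ being trivial. Let $O=\Gamma z$ be an orbit in $Q \setminus P$. It is an antichain, since $Q$ is finite, and all of its points compare to $P$ in the same way.

For a poset $T$, let $\Pi(T)=P \sqcup T$, where each point of $T$ compares to $P$ as $z$ does. The operation $\Pi$ induces bijections on amalgamations, so $\alpha \mapsto \nu(\Pi(\alpha))$ is a $\bZ$-valued measure \cite[\S 7.2]{posets}. Its value on $\emptyset \to O$ is $\nu(P \to P \cup O)$, which is therefore divisible by $\vert O \vert!$ (Lemma~\ref{lem:antichain}).

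Let $\Gamma'$ be the kernel of the action of $\Gamma$ on $O$. Its index divides $\vert O \vert!$, and its order divides $\nu(P \cup O \to Q)$ by induction. The result follows by multiplicativity.
\end{proof}

\subsection{Proof of Theorem~\ref*{groupthm}}

Let $\Lambda \subset \Theta(\fP) \otimes \bQ$ be the subring in the theorem. We first show that $\Theta(G) \subset \Lambda$. Let $V \subset U$ be open subgroups, and let $Q$ and $P$ be finite sets attached to $V$ and $U$ by (iii). Since $G(Q) \subset U$, the points of $P$ have finite $G(Q)$-orbits, and so $P \subset Q$. Computing $[U:G(Q)]$ in two ways gives
\begin{displaymath}
[U:V] \cdot \vert V/G(Q) \vert = \vert U/G(P) \vert \cdot [P \to Q].
\end{displaymath}
Let $\Gamma$ be the kernel of the homomorphism $V/G(Q) \to U/G(P)$, and let $m$ be the index of its image. Then $[U:V]=m \cdot [P \to Q]/\vert \Gamma \vert$. The group $\Gamma$ acts faithfully on $Q$ and fixes $P$ pointwise, so $[U:V] \in \Lambda$ by Proposition~\ref{prop:div}.

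Next, observe that every $\bZ_p$-valued measure on $\fP$ maps $\Lambda$ into $\bZ_p$. Indeed, the measure lies on the plane, a line, or a point, by \S \ref{ss:R}. An element of $\Lambda$ restricts there to an integer-valued polynomial, and $\bZ$ is dense in $\bZ_p$.

Now let $f \in \Lambda$, and let $n \ge 1$ be minimal such that $nf \in \Theta(G)$. Suppose that a prime $p$ divides $n$. By Lemma~\ref{lem:binom}(a), any homomorphism $\Theta(G) \to \bF_p$ lifts to some $\psi \colon \Theta(G) \to \bZ_p$. Applying the observation to the restriction of $\psi$ to $\Theta(\fP)$, we find $\psi(nf) \in n\bZ_p \subset p\bZ_p$. Thus $nf \in p\,\Theta(G)$ by Lemma~\ref{lem:binom}(b), contradicting minimality. So $n=1$, and $\Theta(G)=\Lambda$.

Finally, let $k$ be a field of characteristic $p$. Homomorphisms $\Lambda \to k$ correspond to homomorphisms $\Lambda \to \bZ_p$, by Lemma~\ref{lem:binom}(a). These are determined by their restrictions to $\Theta(\fP)$, and by the observation every homomorphism $\Theta(\fP) \to \bZ_p$ occurs. \qed

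\medskip

Combining this with Theorem~\ref{mainthm}, and Proposition~\ref{prop:R} for $k=\bQ$, we obtain:

\begin{corollary} \label{cor:group}
Let $\bZ\langle t \rangle$ be the ring of integer-valued polynomials in $t$. Let $\tilde{R}$ be the ring of tuples $(F(s,t),f_1(z),f_2(z),f_3(z))$ of integer-valued polynomials satisfying \eqref{eq:glue}. Then
\begin{displaymath}
\Theta(G) \cong \tilde{R} \times \bZ\langle t \rangle^5 \times \bZ^{15}.
\end{displaymath}
\end{corollary}

\section{Colored posets} \label{s:color}

In \S \ref{s:color}, we show that finite generation and reducedness both fail once there is a second color.

\subsection{Statement of results}

Let $\fP_n$ be the Fra\"iss\'e class of finite posets whose points are colored arbitrarily by $\{0,\ldots,n-1\}$.

\begin{theorem} \label{thm:color}
Let $n \ge 2$ and let $k$ be a field. Then $\Theta(\fP_n) \otimes k$ surjects onto a polynomial ring in infinitely many variables, and it is not reduced.
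\end{theorem}

From now on, $\Omega$ is the Fra\"iss\'e limit of $\fP_n$. Let $I_i(A,B)$ be the set of points of color $i$ in $I(A,B)$. The \defn{type} $\langle A \rangle \in \bN^n$ of an antichain records the number of points of each color, and $e_i$ is the type of a single point of color $i$. We now write $a,b,c,d$ for the types of $A,B,C,D$.

The proofs in \S \ref{s:int} apply with the sets $I_i(A,B)$ in place of the intervals. Thus an integral is freely specified by the volumes $\nu^i_{a,b}$ of these sets, for antichains $A<B$. It is a measure if and only if
\begin{equation} \label{eq:color}
\int_{I_i(A,B)} \nu^j_{\langle \Max(C \cup x) \rangle,\, d}\ dx = \int_{I_j(C,D)} \nu^i_{a,\, \langle \Min(B \cup y) \rangle}\ dy
\end{equation}
holds for all frames and all colors $i$ and $j$.

\subsection{A family of measures}

\begin{proposition} \label{prop:family}
Let $f$ be a function from $\bN^n \times \bN^n$ to a ring such that:
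\begin{enumerate}
\item $f(a,b)=0$ if $a$ or $b$ involves the color~0, or if $b$ is the type of a single point;
\item $f(a,b)f(c,d)=0$ for all types $a,b,c,d$ with $c \ne 0$.
\end{enumerate}
Put $\nu^0_{a,b}=f(a,b)$, and $\nu^i_{a,b}=-\bone_{b=e_i}$ for $i \ne 0$. Then $\nu$ is a measure on $\fP_n$.
\end{proposition}

\begin{proof}
Fix a frame, and let $P$ be the union of its antichains. For $z \in P$, choose a point $z^- \notin P$ of the same color, such that $z^-<z$ and $z^-$ compares to $P \setminus z$ as $z$ does. Let $i \ne 0$. For antichains $A'<B'$ in $P$, the set $I_i(A',B')$ contains both or neither of $z$ and $z^-$, with one exception: if $B'=\{z\}$ has color $i$, it contains only $z^-$. Hence, for a function $\phi$ that is definable over $P$ and supported on the color $i$, we have
\begin{displaymath}
\int \phi(x)\,dx = \sum_{z \in P} \big( \phi(z)-\phi(z^-) \big),
\end{displaymath}
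since this holds for the points and intervals that span such functions.

Each of the functions $x \mapsto \langle \Max(C \cup x) \rangle$ and $y \mapsto \langle \Min(B \cup y) \rangle$ takes the same value at $z$ and $z^-$. Also, $\Min(B \cup D)=B$. The formula therefore gives:
\begin{itemize}
\item If $i \ne 0$, the left side of \eqref{eq:color} is $-\bone_{b=e_i} \cdot \nu^j_{\langle \Max(C \cup B) \rangle,d}$.
\item If $j \ne 0$, the right side of \eqref{eq:color} is $-\bone_{d=e_j} \cdot \nu^i_{a,b}$.
\end{itemize}

\textit{Case 1: $j \ne 0$.} The integrand on the left is the constant $-\bone_{d=e_j}$, so the two sides agree.

\textit{Case 2: $i \ne 0$ and $j=0$.} For $y$ of color~0, the antichain $\Min(B \cup y)$ has type $e_i$ exactly when $b=e_i$ and $B<y$. So both sides vanish unless $b=e_i$. In that case the left side is $-f(\langle \Max(C \cup B) \rangle,d)$ and the right side is $-\nu(I_0(C \cup B,D))$. These agree if $B<D$. Otherwise $D=B$; then the interval is empty, and the left side vanishes by (a).

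\textit{Case 3: $i=j=0$.} By (a), the two sides are
\begin{displaymath}
f(c,d) \cdot \nu(I_0(A,B) \cap \dn C) \qquad \text{and} \qquad f(a,b) \cdot \nu(I_0(C,D) \cap \up B).
\end{displaymath}
The first vanishes if $C$ is empty or involves the color~0. Otherwise, $I_0(A,B) \cap \dn C$ is the union of the sets $I_0(A,B \cup \gamma)$ for $\gamma \in C$. By inclusion--exclusion its volume is a $\bZ$-linear combination of values of $f$, so the product vanishes by (b). The second vanishes if $B$ involves the color~0. Otherwise, $I_0(C,D) \cap \up B$ is the union of the sets $I_0(C \cup \beta,D)$ for $\beta \in B$. Its volume is a $\bZ$-linear combination of values $f(c',d)$ with $c' \ne 0$, and the product again vanishes by (b).
\end{proof}

\subsection{A nilpotent element}

\begin{lemma} \label{lem:nilp}
Let $\nu$ be any measure on $\fP_n$, and put $\xi=\nu^0_{2e_1,2e_1}-\nu^0_{2e_1,2e_1+e_0}$. Then $\xi^2=0$.
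\end{lemma}

\begin{proof}
Choose antichains $A<B$, both of type $2e_1$. Let $C=\{\gamma\}$, where $\gamma$ has color~1, $A<\gamma$, and $\gamma \parallel B$. For any frame $(A,B,C,D)$, no point of $I_0(C,D)$ lies below an element of $B$. The right side of \eqref{eq:color} with $i=j=0$ is therefore
\begin{displaymath}
\nu^0_{2e_1,2e_1+e_0} \cdot \nu^0_{e_1,d} + \xi \cdot \nu(I_0(C,D) \cap \up B).
\end{displaymath}
The left side depends on $D$ only through $d$, and hence so does the last term.

Let $d$ be a type with at least two points. Choose $D>\gamma$ of type $d$ so that each of its points lies above exactly one element of $B$. If we always use the same element $\beta$, then $I_0(C,D) \cap \up B=I_0(\{\beta,\gamma\},D)$ has volume $\nu^0_{2e_1,d}$. If we use both elements of $B$, this set is empty. Thus $\xi \cdot \nu^0_{2e_1,d}=0$. Subtracting the cases $d=2e_1$ and $d=2e_1+e_0$ gives $\xi^2=0$.
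\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Apply Proposition~\ref{prop:family} over $k[X_2,X_3,\ldots]$, with $f(0,me_1)=X_m$ for $m \ge 2$ and all other values zero. The resulting homomorphism from $\Theta(\fP_n) \otimes k$ is surjective.

Next, apply it over $k[Y]/(Y^2)$, with $f(2e_1,2e_1)=Y$ and all other values zero. The resulting homomorphism sends the element $\xi \in \Theta(\fP_n) \otimes k$ attached to the universal measure to $Y$. Hence $\xi \ne 0$, while $\xi^2=0$ by Lemma~\ref{lem:nilp}.
\end{proof}

\begin{thebibliography}{Sno2}

\bibitem[BN]{BN} Aaron Burnham-Schmidt, Ilia Nekrasov. Measures on classes of graphs I: Henson graphs and their complements. \arxiv{2612.11673}

\bibitem[Ell]{Elliott} Jesse Elliott. Binomial rings, integer-valued polynomials, and $\lambda$-rings. \textit{J.\ Pure Appl.\ Algebra} \textbf{207} (2006), pp.~165--185.

\bibitem[HNS]{arboreal} Nate Harman, Ilia Nekrasov, Andrew Snowden. Arboreal tensor categories. \textit{Selecta Math.\ (N.S.)} \textbf{31} (2025), article~58. \arxiv{2308.06660}

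\bibitem[HS]{repst} Nate Harman, Andrew Snowden. Oligomorphic groups and tensor categories. \arxiv{2204.04526}

\bibitem[Jec]{Jech} Thomas J.~Jech. The axiom of choice. Studies in Logic and the Foundations of Mathematics, vol.~75, North-Holland, 1973.

\bibitem[NS]{distal} Ilia Nekrasov, Andrew Snowden. Upper bounds for measures on distal classes. \arxiv{2407.19131}

\bibitem[Sno1]{colored} Andrew Snowden. Measures for the colored circle. \arxiv{2302.08699}

\bibitem[Sno2]{posets} Andrew Snowden. Measures on partial orders. \arxiv{2609.02021}

\end{thebibliography}
\end{document}
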